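\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\nop}{\mathtt{nop}}
\newcommand{\reset}{\mathtt{reset}}
\newcommand{\fract}{\mathtt{fract}}
\newcommand{\word}{\mathit{word}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Dead}{\mathit{Dead}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\blk}{\twoheadrightarrow}

\title{Weak Alternating Timed Automata,\\ One Time Unit at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
One-clock alternating timed automata with weak $(0,1)$ acceptance
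conditions are studied over infinite non-Zeno words. Parys and
Walukiewicz showed that their emptiness problem is decidable, though
not primitive recursive. A short proof of this theorem is given. It
rests on one observation: what such an automaton can do in one unit of
time is definable in the weak monadic second-order logic of the order
on $[0,1)$. Higman's lemma then gives the algorithm.
\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD94} is a finite automaton that measures time
with resettable clocks. Adding alternation makes the model closed
under boolean operations, and with a single clock emptiness stays
decidable over finite words~\cite{LW08,OW07}. Over infinite words the
answer depends on the acceptance condition. For B\"uchi conditions the
problem is undecidable~\cite{ADOW05,LW08}. The main theorem of Parys
and Walukiewicz~\cite{PW12} says that it is decidable for weak $(0,1)$
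conditions, which cover safety and ``almost always'' properties. We
give a short new proof of that theorem.

The difficulty lies in the requirement that time diverges. The usual
abstraction~\cite{AJ98,OW04} turns a configuration into a word by
sorting clock values according to their fractional parts. Divergence
then becomes a fairness condition: a path needs infinitely many delay
transitions, and any number of actions may separate two of them. Most
of the proof in~\cite{PW12} is spent on computing the effect of these
stretches of actions. For this it introduces compressed
configurations, two further well-quasi-orders, and several bounds on
the size of minimal elements.

We instead let one transition cover a whole unit interval, so that
time diverges on every infinite path. Such a transition involves
unboundedly many copies of the automaton making unboundedly many
moves, yet it is easy to describe. Copies whose clocks have different
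fractional parts affect one another only through resets, and a reset
forgets where the copy came from. So one can guess the letters of the
interval and the states entered by resets, and then check each
fractional part on its own. Written down, this sentence is a formula
of weak monadic second-order logic over $([0,1),<)$. The sets needed
by the algorithm are then defined by formulas too, and we never have
to bound or list their minimal elements.

The closest line of work besides~\cite{PW12} concerns safety. Ouaknine
and Worrell~\cite{OW06} decided emptiness when all states are
accepting and the transitions have a restricted form.
Jenkins~\cite{Jen12} showed that safety automata, Safety MTL and
channel machines with insertion errors are interreducible. Lazi\'c,
Ouaknine and Worrell~\cite{LOW16} reduced fair termination of these
machines to plain termination of a monotone rational relation, and
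proved the problem Ackermann-complete. The idea of absorbing fairness
into one large finite-state step is therefore already in their work.
Our contribution is to read such a step directly off the automaton,
without channel machines or the construction of a transducer, and to
use it for both the safety and the reachability part of a weak
condition.

The other ingredients also have precedents. From~\cite{PW12} we keep
the normal form for weak conditions and the plan of looking for a
reachable configuration that has only accepting states and an infinite
continuation. Folding time onto $[0,1)$ in order to use monadic logic
comes from time-bounded verification~\cite{ORW09,JORW10}. That a
one-clock automaton behaves like an untimed one between resets is used
in~\cite{LW08,KMP18}. Iterating until a chain of upward closed sets
stabilises is the standard method for well-structured
systems~\cite{ACJT00,BS13}.

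Section~\ref{sec:prelim} fixes the model and recalls, with a proof,
the one fact about monadic logic that we need. Section~\ref{sec:dec}
proves the theorem. Apart from closure properties of regular
languages, the decidability proof relies only on the lemmas of K\"onig
and Higman. The lower bound is derived, as in~\cite{PW12}, from the
known bound for finite words.

\section{Preliminaries}\label{sec:prelim}

A \emph{timed word} is an infinite sequence
$w=(a_1,t_1)(a_2,t_2)\dots$ of letters from a finite alphabet $\Sigma$
with nonnegative real timestamps. The timestamps increase strictly and
tend to infinity; the second requirement is the \emph{non-Zeno}
condition. We put $t_0=0$, and write $\floor t$ and $\fract(t)$ for
the integer and fractional parts of $t$.

A \emph{one-clock alternating timed automaton} is a tuple
$\Aa=\langle Q,\Sigma,q_0,\delta,\Omega\rangle$, where $Q$ is a finite
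set of states, $q_0$ is the initial state, and $\Omega:Q\to\mathbb N$
assigns ranks. For a state $q$, a letter $a$ and a clock value $v$,
the transition $\delta(q,a,v)$ is a positive boolean formula built
from $\top$, $\bot$ and atoms in $Q\times\{\nop,\reset\}$. For some
$d\in\mathbb N$, given with the automaton, it depends on $v$ only
through the \emph{region} of $v$, which is one of
\[
  \{0\},\ (0,1),\ \{1\},\ \dots,\ \{d\},\ (d,\infty).
\]
An automaton presented with guards, as in~\cite{PW12}, has this form
once we take for $d$ its largest constant and read undefined
transitions as $\bot$. It is convenient to put $\delta(q,a,v)=\bot$
for $v<0$.

Acceptance of $w$ is defined by a game between Eve and Adam. A
\emph{position} is a pair $(q,r)$ of a state and the time of the last
reset, and the play starts in $(q_0,0)$. From the position $(q,r)$
reached after $i-1$ letters, the players descend through the formula
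$\delta(q,a_i,t_i-r)$, with Eve resolving disjunctions and Adam
conjunctions. Eve wins on reaching $\top$ and loses on reaching
$\bot$. An atom $(p,\nop)$ gives the next position $(p,r)$, and an
atom $(p,\reset)$ gives $(p,t_i)$. Under a \emph{weak $(0,1)$
condition} the ranks are $0$ and $1$, and Eve wins an infinite play if
and only if a state of rank $0$ occurs in it. The automaton
\emph{accepts} $w$ if Eve has a winning strategy.

We use weak monadic second-order logic over $([0,1),<)$: first-order
variables range over points and set variables over \emph{finite} sets
of points. For a finite set $\Gamma$, a finite
$X\subseteq\Gamma\times[0,1)$ is the same thing as a $\Gamma$-indexed
tuple of finite sets of points. So formulas can speak about such $X$
and quantify over them. A family of such sets, or a relation between
them, is \emph{definable} if it is described by a formula. Let
\[
  X(s)=\{\gamma:(\gamma,s)\in X\},\qquad
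  \word(X)=X(0)\,X(s_1)\cdots X(s_n),
\]
where $s_1<\dots<s_n$ are the nonzero points $s$ with
$X(s)\neq\emptyset$. The next fact is classical (see~\cite{Lau68} for
decidability). Its proof is the usual one of B\"uchi and
Elgot~\cite{Buc60,Elg61}.

\begin{prop}\label{prop:mso}
Whether $X$ satisfies a formula $\varphi(X)$ depends only on
$\word(X)$, and the truth of sentences is decidable.
\end{prop}

\begin{proof}
By induction on $\varphi$ we compute a regular language $L_\varphi$
such that $\varphi(X)$ holds iff $\word(X)\in L_\varphi$. We keep in
$L_\varphi$ only words whose letters after the first are nonempty.
Replace points by singletons, so that atomic formulas say that a set
is a singleton, is included in another, or lies to the left of
another. These formulas and the boolean connectives are immediate. For
$\exists Y\,\psi(X,Y)$ take the image of $L_\psi$ under the map that
removes $Y$ from every letter and then deletes all empty letters
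except the first letter of the word. The image is regular. It is the
right language because every word mapped to $\word(X)$ equals
$\word(X,Y)$ for some $Y$: the order is dense and has no last point,
so there is room for the deleted letters.
\end{proof}

\section{Decidability for weak $(0,1)$ conditions}\label{sec:dec}

\begin{thm}[Parys, Walukiewicz~\cite{PW12}]\label{thm:main}
Emptiness over non-Zeno timed words is decidable for one-clock
alternating timed automata with weak $(0,1)$ conditions. No algorithm
decides it in primitive recursive time.
\end{thm}

We deal with the lower bound first. Lasota and
Walukiewicz~\cite{LW08} prove that emptiness of one-clock alternating
timed automata over finite words cannot be decided in primitive
recursive time. In their model $\top$ and $\bot$ do not occur, Eve
wins if the last state belongs to a given set $F$, and timestamps may
repeat. Repetitions can be removed at elementary cost. Indeed, the
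joint effect of a nonempty sequence of simultaneous letters is a map
from pairs (state, region) to positive boolean functions over
$Q\times\{\nop,\reset\}$. We compute the finitely many maps that
arise, by appending one letter at a time, and use them as the new
alphabet. Now give every state rank $1$, and add a state of rank $0$
that loops on all letters. Add also a letter $\#$ that leads from $F$
to this state, and from the other old states to $\bot$. The new
automaton accepts exactly the timed words that contain $\#$ and whose
part before the first $\#$ was accepted originally. So emptiness is
preserved, and the lower bound follows.

For decidability, fix an automaton $\Aa$ with a weak $(0,1)$
condition. We add to its states a bit recording whether rank $0$ has
been seen, and let $Q_+$ be the set of states in which the bit is set.
Thus a play never leaves $Q_+$, and Eve wins an infinite play iff it
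enters $Q_+$.

We first reduce the problem to a question about paths in a transition
system $\Uu(\Aa)$. We then answer the question assuming that the
transitions of $\Uu(\Aa)$ are definable, and finally we write down
their definition.

\subsection{A transition system of unit intervals}

Let $S=Q\times\{0,\dots,d+1\}$. A \emph{configuration} is a finite set
$C\subseteq S\times[0,1)$. It is \emph{final} if all states occurring
in it belong to $Q_+$. The \emph{code} of a position $(q,r)$ at a time
$t\geq r$ is the triple $(q,k,s)$ with
\[
  k=\min(\floor t-\floor r,\ d+1),\qquad s=\fract(r).
\]
We call $s$ the \emph{offset}. The clock value $t-r$ and the number
$k+\fract(t)-s$ are either equal or both greater than $d$, so they
select the same transitions. When $\floor t$ grows by $j$, a set $C$
of codes becomes
\[
  C+j=\{(q,\min(k+j,d+1),s):(q,k,s)\in C\}.
\]

\begin{defi}
For $a\in\Sigma$ and $\tau\in[0,1)$ we write
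$C\xrightarrow{a,\tau}D$ if for every $(q,k,s)\in C$ the formula
$\delta(q,a,k+\tau-s)$ is true when
\[
  (p,\nop)\text{ is read as }(p,k,s)\in D,\qquad
  (p,\reset)\text{ is read as }(p,0,\tau)\in D.
\]
A \emph{run} on $w$ is a sequence of configurations
$C_0=\{(q_0,0,0)\},C_1,C_2,\dots$ such that
$C_{i-1}+j_i\xrightarrow{a_i,\tau_i}C_i$ for all $i\geq1$, where
$j_i=\floor{t_i}-\floor{t_{i-1}}$ and $\tau_i=\fract(t_i)$.
\end{defi}

Note that $D$ may contain triples that no transition asks for.

\begin{lem}\label{lem:run}
If $\Aa$ accepts $w$, then in some run on $w$ all but finitely many
configurations are final. If some run on $w$ contains a final
configuration, then $\Aa$ accepts $w$.
\end{lem}

\begin{proof}
Fix a winning strategy of Eve. Consider the positions that plays
following it reach after $i$ letters, and let $C_i$ be the finite set
of their codes at time $t_i$. A triple $(q,k,s)\in C_{i-1}+j_i$ is the
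code at time $t_i$ of a position reached after $i-1$ letters. From
there, whatever Adam does in the formula $\delta(q,a_i,k+\tau_i-s)$,
the strategy leads to $\top$ or to a position with code in $C_i$.
Hence this formula is true in the required reading, and we have a run.
The partial plays that follow the strategy and avoid $Q_+$ form a
finitely branching tree with no infinite branch. By K\"onig's lemma
the tree is finite. As $Q_+$ is never left, $C_i$ is final for all
large $i$.

Conversely, given a run, let Eve choose at the $i$-th letter only
disjuncts that are true in the reading given by $C_i$. Then $\bot$ is
never reached, and the position after $i$ letters has its code in
$C_i$. If some $C_i$ is final, every infinite play enters $Q_+$.
\end{proof}

We now group together the letters that fall in the same unit interval.

\begin{defi}
A \emph{block} is a sequence $(a_1,\tau_1)\dots(a_m,\tau_m)$ with
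$m\geq1$ and $0\leq\tau_1<\dots<\tau_m<1$. We write $C\blk D$ if for
some block there are configurations
\begin{equation}\label{eq:chain}
  C=E_0\xrightarrow{a_1,\tau_1}E_1\xrightarrow{a_2,\tau_2}\cdots
  \xrightarrow{a_m,\tau_m}E_m=D.
\end{equation}
The system $\Uu(\Aa)$ has a transition $C\leadsto D$ whenever
$C+j\blk D$ for some $j\geq1$. A configuration $D$ is \emph{initial}
if $\{(q_0,0,0)\}+j\blk D$ for some $j\geq0$.
\end{defi}

\begin{cor}\label{cor:path}
The automaton $\Aa$ accepts some timed word iff $\Uu(\Aa)$ has an
infinite path that starts in an initial configuration and visits a
final one.
\end{cor}

\begin{proof}
Grouping letters by the integer parts of their timestamps cuts a timed
word into infinitely many blocks. The first integer part is some
$j\geq0$, and each next one is larger by some $j\geq1$. Conversely,
every infinite sequence of blocks with such numbers $j$ describes a
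timed word, and this word is non-Zeno. So the infinite paths from
initial configurations are exactly the runs observed at the ends of
blocks. Now apply Lemma~\ref{lem:run}.
\end{proof}

Since blocks are nonempty and transition formulas are positive, the
system is monotone:
\begin{equation}\label{eq:mono}
  \text{if } C'\subseteq C,\ \ C\leadsto D \ \text{ and }\
  D\subseteq D', \quad\text{then } C'\leadsto D'.
\end{equation}
For the same reason the set of initial configurations is \emph{upward
closed}, that is, closed under taking supersets.

\subsection{Searching for the path}

The algorithm needs two lemmas. The first is the heart of the
argument, and is proved in the next subsection.

\begin{lem}\label{lem:def}
One can compute from $\Aa$ a formula defining the relation $\blk$.
\end{lem}

The operation $C+j$ only relabels $S$-components, and it is the same
for all $j\geq d+1$. So the lemma also gives formulas for $\leadsto$
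and for the initial configurations. The final configurations are
clearly definable.

The second lemma is a form of Higman's lemma~\cite{Hig52}, which says
that in every infinite sequence of words over a finite alphabet some
word is a subsequence of a later one.

\begin{lem}\label{lem:chain}
If $U_0\subseteq U_1\subseteq\cdots$ are definable upward closed sets
of configurations, then $U_n=U_{n+1}$ for some $n$.
\end{lem}

\begin{proof}
Otherwise pick $C_n\in U_{n+1}\setminus U_n$ for every $n$. Infinitely
many of the words $\word(C_n)$ have the same first letter. By Higman's
lemma there are $m<n$ such that $\word(C_m)$ is obtained from
$\word(C_n)$ by deleting some letters other than the first. Removing
from $C_n$ all triples with the corresponding offsets gives
$C\subseteq C_n$ with $\word(C)=\word(C_m)$. By
Proposition~\ref{prop:mso}, $C\in U_{m+1}\subseteq U_n$. Hence
$C_n\in U_n$, a contradiction.
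\end{proof}

\begin{proof}[Proof of decidability in Theorem~\ref{thm:main}]
Let $\Reach_0$ be the set of initial configurations, let
$\Dead_0=\emptyset$, and put
\begin{align*}
  \Reach_{n+1}&=\Reach_n\cup
     \{D:\ C\leadsto D\text{ for some }C\in\Reach_n\},\\
  \Dead_{n+1}&=\{C:\ \text{every $D$ with $C\leadsto D$ is in }\Dead_n\}.
\end{align*}
Thus $\Reach_n$ consists of the configurations reachable from an
initial one in at most $n$ transitions, and $\Dead_n$ of those from
which there is no path of $n$ transitions. Both sequences are
increasing, and their members are upward closed by~\eqref{eq:mono}.
By Lemma~\ref{lem:def} we can write a formula for each member, and by
Proposition~\ref{prop:mso} we can test two members for equality.

We compute each sequence until two consecutive members are equal,
which happens by Lemma~\ref{lem:chain}. From then on the sequence is
constant, since each member determines the next. Call the two limits
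$\Reach$ and $\Dead$. The first is the set of all reachable
configurations. No infinite path starts in $\Dead$. On the other hand,
as $\Dead=\Dead_n=\Dead_{n+1}$ for some $n$, every configuration
outside $\Dead$ has a successor outside $\Dead$, and so starts an
infinite path. By Corollary~\ref{cor:path}, $\Aa$ accepts some timed
word iff the sentence
\[
  \exists C\ \ (C\in\Reach\ \wedge\ C\text{ is final}\ \wedge\
  C\notin\Dead)
\]
is true. This is decidable by Proposition~\ref{prop:mso}.
\end{proof}

\subsection{Defining the relation $\blk$}

A formula cannot guess the sequence~\eqref{eq:chain} outright, because
the sets $E_i(s)$ form a table with two unbounded dimensions, $i$ and
$s$. It will guess the resets, and then treat one $s$ at a time.

\begin{proof}[Proof of Lemma~\ref{lem:def}]
Given a block $(a_1,\tau_1)\dots(a_m,\tau_m)$ and sets
$R_1,\dots,R_m\subseteq Q$, a \emph{track at $s\in[0,1)$} is a
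sequence $Z_0,\dots,Z_m\subseteq S$ such that for $i=1,\dots,m$:
\begin{itemize}
\item[(a)] for every $(q,k)\in Z_{i-1}$ the formula
  $\delta(q,a_i,k+\tau_i-s)$ is true when $(p,\nop)$ is read as
  $(p,k)\in Z_i$, and $(p,\reset)$ as $p\in R_i$;
\item[(b)] if $s=\tau_i$, then $R_i\times\{0\}\subseteq Z_i$.
\end{itemize}
We claim that $C\blk D$ is equivalent to the following statement.
\begin{itemize}
\item[$(*)$] There are a block and sets $R_1,\dots,R_m$ such that for
  every $s\in[0,1)$ there is a track at $s$ with $Z_0=C(s)$ and
  $Z_m=D(s)$.
\end{itemize}
Given~\eqref{eq:chain}, take $R_i=\{p:(p,0,\tau_i)\in E_i\}$, and for
each $s$ the track $Z_i=E_i(s)$. Conversely, assume $(*)$. For each of
the finitely many $s$ that are among the $\tau_i$ or occur as offsets
in $C$ or $D$, choose a track as in $(*)$ and put $E_i(s)=Z_i$. For
all other $s$ put $E_i(s)=\emptyset$. Then each $E_i$ is finite,
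$E_0=C$ and $E_m=D$. By~(b), $p\in R_i$ implies
$(p,0,\tau_i)\in E_i$. Since the formulas are positive, (a) now gives
$E_{i-1}\xrightarrow{a_i,\tau_i}E_i$. This proves the claim.

It remains to see that $(*)$ is a formula. The block is a nonempty
finite set $T=\{\tau_1,\dots,\tau_m\}$ with each $\tau_i$ labelled by
$a_i$. The sets $R_i$ and $Z_i$, for $i\geq1$, are further labels of
$\tau_i$. All labels come from fixed finite sets, so each labelling is
given by a fixed number of set variables. The set $Z_{i-1}$ is the
label of the preceding point of $T$, or $C(s)$ if there is none, and
$Z_m$ is the label of the last point. Finally, the number $k+\tau_i-s$
lies in
\[
  (k-1,k),\qquad \{k\},\qquad\text{or}\qquad (k,k+1),
\]
according as $\tau_i<s$, $\tau_i=s$, or $\tau_i>s$. So the formula
in~(a) is picked from a finite table by $q$, $k$, $a_i$ and the
comparison of $\tau_i$ with $s$. Conditions (a), (b) and $Z_m=D(s)$
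are therefore first-order, and $(*)$ has the form
\[
  \exists\,T,\bar a,\bar R\ \ \forall s\ \ \exists\bar Z\ \ \psi
\]
for a first-order formula $\psi$ computable from $\delta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Each hypothesis of the theorem has one job in the proof. With a single
clock, a copy of the automaton carries a single offset, and this is
what lets a block be split into tracks. The weak $(0,1)$ condition
turns acceptance into reaching a final configuration and then
continuing forever. These two requirements are each captured by an
increasing chain of upward closed sets.

The argument is built for brevity rather than efficiency. Like the
theorem of~\cite{PW12}, it states no upper bound on the complexity,
and it does not replace the finer analysis that~\cite{LOW16} gives in
the safety case.

\end{document}
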